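\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[A short proof for the critical Burgers' equation]
{A short proof of regularity for the critical $N$-dimensional Burgers' equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan and Czubak that the critical
Burgers' equation on $\R^N$ has a smooth solution for every $L^2$ initial datum.
The passage from boundedness to Lipschitz continuity is a single comparison with
the function $\log(1+A|x-y|/t)$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the critical Burgers' equation in dimension $N\geq1$,
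\begin{equation}\label{burgers}
\partial_t\theta+\theta\,D\theta+\Lambda\theta=0,
\qquad D=\sum_{j=1}^N\partial_j,\quad \Lambda=(-\Delta)^{1/2},
\end{equation}
for a real function $\theta$ on $[0,\infty)\times\R^N$. The scaling
$\theta(\lambda t,\lambda x)$ preserves both the equation and the $L^\infty$
norm, so the nonlinearity does not become small at small scales.

Kiselev, Nazarov and Shterenberg \cite{KNS} constructed smooth solutions on the
circle from $L^p$ data, $1<p<\infty$. They used the modulus of continuity method
of Kiselev, Nazarov and Volberg \cite{KNV}; see \cite{K} for its general form.
Chan and Czubak \cite{CC} treated $L^2$ data on $\R^N$ by adapting the De Giorgi
method of Caffarelli and Vasseur \cite{CaV}. Silvestre \cite{S} later proved a
H\"older estimate for all bounded drifts, also by iterating a decay of
oscillation. Constantin and Vicol \cite{CV} handled regular data in every
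dimension in two stages, first propagating small oscillation and then deducing a
gradient bound. For the quasi-geostrophic equation the first stage became a
H\"older estimate in \cite{CTV} and a smoothing estimate in \cite{CCV}, and
Caselli \cite{Ca} recently shortened the argument of \cite{CTV}.

Our purpose is to give a simpler proof of the result of \cite{CC}, which we
obtain in the following quantitative form.

\begin{thm}\label{main}
Let $\theta_0\in L^2(\R^N)$. Then \eqref{burgers} has a global weak solution
$\theta\in L^\infty(0,\infty;L^2(\R^N))\cap L^2(0,\infty;\dot H^{1/2}(\R^N))$
with the following properties.
\begin{itemize}
\item $\theta(t)\to\theta_0$ in $L^2(\R^N)$ as $t\to0$.
\item $\|\theta(t)\|_\infty\leq C_N\,t^{-N/2}\|\theta_0\|_2$ for all $t>0$.
\item $\theta$ is H\"older continuous on $[\tau,\infty)\times\R^N$ for all
$\tau>0$, and
\begin{equation}\label{gradient}
\|\nabla\theta(t)\|_\infty
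\leq\frac2t\exp\big(C_N\,t^{-N/2}\|\theta_0\|_2\big),\qquad t>0.
\end{equation}
\end{itemize}
\end{thm}

\begin{cor}\label{smooth}
This solution belongs to $C^\infty((0,\infty)\times\R^N)$.
\end{cor}

Here $C_N$ denotes constants depending only on $N$. By a weak solution we mean
that, for all $\varphi\in C_c^\infty([0,\infty)\times\R^N)$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\Big(\theta\,\partial_t\varphi+\frac{\theta^2}2D\varphi
-\theta\Lambda\varphi\Big)dx\,dt+\int\theta_0\,\varphi(0,\cdot)\,dx=0.
\end{equation}

The closest earlier argument is that of \cite{KNV,KNS}, and we now explain how
ours differs from it. Suppose that $u$ has a concave modulus of continuity
$\omega$, and that $u(x)-u(y)=\omega(\xi)$ with $\xi=|x-y|>0$. The nonlinearity
acts on this increment at a rate of order $\omega(\xi)\omega'(\xi)$. In those
papers it is balanced by the estimate
\begin{equation}\label{KNVbound}
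\begin{split}
\Lambda u(x)-\Lambda u(y)\geq{}&\frac1\pi\int_0^{\xi/2}
\frac{2\omega(\xi)-\omega(\xi+2\eta)-\omega(\xi-2\eta)}{\eta^2}\,d\eta\\
&+\frac1\pi\int_{\xi/2}^\infty
\frac{2\omega(\xi)-\omega(2\eta+\xi)+\omega(2\eta-\xi)}{\eta^2}\,d\eta,
\end{split}
\end{equation}
which comes from a reflection argument for the Poisson kernel. The modulus in
\cite{KNS} is glued from $\xi/(1+c\sqrt\xi)$ for small $\xi$ and a multiple of
$\log\xi$ for large $\xi$. The two ranges are checked separately, one with each
integral.

We replace \eqref{KNVbound} by the cruder inequality
\begin{equation}\label{crude}
\Lambda u(x)-\Lambda u(y)\geq a\,\frac{2\omega(\xi)-\omega(2\xi)}{\xi},
\qquad a=a(N)>0,
\end{equation}
which holds in any dimension simply because two steps of size $h$ make one step
of size $2h$. Our main observation is that \emph{for $\omega(\xi)=\log(1+\xi)$
this inequality suffices at all scales at once}, since
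\[
2\omega(\xi)-\omega(2\xi)=\omega\Big(\frac{\xi^2}{1+2\xi}\Big)
\geq\frac12\,\xi\,\omega'(\xi)\,\omega(\xi).
\]
One application of the maximum principle then takes us from $L^\infty$ to
Lipschitz. There is no iteration over scales, no intermediate H\"older estimate,
no singular integral of $\omega$ to estimate, and no division into cases. The
$L^\infty$ bound and the bounds on all higher derivatives follow from one further
elementary inequality, Lemma \ref{onepoint}.

The other ideas in the proof have precedents. Inequality \eqref{crude} appears in
\cite{KNV,KNS}, where it is deduced from \eqref{KNVbound} and used for large
$\xi$. Our direct proof of it is an analytic form of the refined basic coupling
of Luo and Wang \cite{LW}, which is applied to the regularity of linear
semigroups in \cite{LW,LiW}. Time-dependent moduli and gradient bounds of
exponential type go back to \cite{KNS}. Working at a positive maximum, rather
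than at a first time of contact, is the device of Ishii and Lions \cite{IL}.
Lemma \ref{onepoint} is a variant of the lower bounds for $\Lambda$ in
\cite{CoCo,CV}, and a related bound in terms of the Poisson kernel appears in
\cite{Ca}. No result of these papers is assumed below.

Section \ref{sec:approx} constructs bounded approximate solutions, and Section
\ref{sec:doubling} proves the inequality behind \eqref{crude}. Theorem \ref{main}
is proved in Section \ref{sec:main}, and Corollary \ref{smooth} in Section
\ref{sec:higher}.

\section{Existence of $L^\infty$-bounded approximate solutions}\label{sec:approx}
For $0<\epsilon\leq1$ we consider the viscous equation
\begin{equation}\label{viscous}
\cL\theta=0,\qquad\text{where}\quad
\cL f=\partial_tf+\theta\,Df+\Lambda f-\epsilon\Delta f.
\end{equation}
We call a function \emph{regular} on a time interval $I$ if it belongs to
$C^\infty(I;H^m(\R^N))$ for all $m$. By the Sobolev embedding, such a function
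and its derivatives are bounded and tend to zero as $|x|\to\infty$, uniformly on
compact subintervals of $I$.

\begin{thm}\label{approx}
Equation \eqref{viscous} has a regular solution $\theta^\epsilon$ on $[0,\infty)$
with $\theta^\epsilon(0)=e^{\epsilon\Delta}\theta_0$. For all $t>0$,
\begin{gather}
\|\theta^\epsilon(t)\|_2^2+2\int_0^t\|\theta^\epsilon(s)\|_{\dot H^{1/2}}^2\,ds
\leq\|\theta_0\|_2^2,\label{energy}\\
\|\theta^\epsilon(t)\|_\infty\leq C_N\,t^{-N/2}\|\theta_0\|_2.\label{sup}
\end{gather}
\end{thm}

We use the classical formulas for $\Lambda$ and for the Poisson kernel $P_r$:
\begin{gather*}
\Lambda f(x)=\mathrm{p.v.}\int\big(f(x)-f(x+z)\big)K(z)\,dz,\\
K(z)=\frac{c_N}{|z|^{N+1}},\qquad
P_r(z)=\frac{c_N\,r}{(r^2+|z|^2)^{(N+1)/2}}.
\end{gather*}
The constant $c_N$ is the same in both kernels, and $\int P_r=1$. If $x$ is a
global maximum point of $f$, the integrand is nonnegative and the principal value
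is an ordinary integral.

\begin{lem}\label{onepoint}
Let $f$ be regular on $[0,T]$ and let $p>0$. If $t^pf$ attains a positive maximum
over $[0,T]\times\R^N$ at $(t,x)$, then at that point
\[
f\leq P_r*f+r\Big(\cL f+\frac pt\,f\Big)\qquad\text{for all }r>0.
\]
\end{lem}

\begin{proof}
At the maximum $t>0$, $\partial_tf\geq-pf/t$, $\nabla f=0$ and $\Delta f\leq0$.
Hence $\Lambda f\leq\cL f+pf/t$. Since $P_r\leq rK$, we also have
\[
(f-P_r*f)(t,x)=\int\big(f(t,x)-f(t,x+z)\big)P_r(z)\,dz\leq r\Lambda f(t,x).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We drop the superscript $\epsilon$. By Plancherel's theorem,
$S(t)=e^{t(\epsilon\Delta-\Lambda)}$ is a contraction on $H^m$, and $DS(t)$ has
norm at most $C(\epsilon t)^{-1/2}$ there. For integers $m>N/2$ we have
$H^m\subset L^\infty$ and the standard product estimate
$\|fg\|_{H^m}\leq C(\|f\|_\infty\|g\|_{H^m}+\|g\|_\infty\|f\|_{H^m})$;
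see \cite[Lemma 3.4]{MB}. The contraction principle therefore gives a unique
local solution of
\[
\theta(t)=S(t)e^{\epsilon\Delta}\theta_0-\frac12\int_0^tDS(t-s)\,\theta(s)^2\,ds,
\]
continuous in $H^m$, which can be continued while its $H^m$ norm stays bounded.
Moreover,
\[
\|\theta(t)\|_{H^m}\leq\|\theta(0)\|_{H^m}
+C_{m,\epsilon}\int_0^t(t-s)^{-1/2}\|\theta(s)\|_\infty\|\theta(s)\|_{H^m}\,ds.
\]
By Gronwall's lemma, the $H^m$ norm is bounded on every finite interval on which
$\|\theta\|_\infty$ is. So the maximal time $T^*$ is independent of $m$, and it
is finite only if $\|\theta(t)\|_\infty$ is unbounded as $t\to T^*$. The equation
shows that $\theta$ is regular on $[0,T^*)$.

Multiplying \eqref{viscous} by $\theta$ and using $\int\theta^2D\theta\,dx=0$, we
get \eqref{energy} for $t<T^*$. Now let $T<T^*$ and assume
$\theta\not\equiv0$. Choose $(t,x)$ maximizing $t^{N/2}|\theta|$ over
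$[0,T]\times\R^N$, and let $f=\pm\theta$ be positive at that point. Then
$\cL f=0$, and Lemma \ref{onepoint} with $p=N/2$ and $r=t/N$ gives
\[
\tfrac12f(t,x)\leq\|P_r\|_2\|\theta(t)\|_2
\leq(N/t)^{N/2}\|P_1\|_2\|\theta_0\|_2.
\]
This proves \eqref{sup} on $(0,T^*)$, and consequently $T^*=\infty$.
\end{proof}

\section{Finite differences and the doubling inequality}\label{sec:doubling}
Write $\delta_hu(x)=u(x+h)-u(x)$. For $h\neq0$ the function
$\min\{K(z),K(z+h)\}$ is positive, bounded, and integrable. Since $K$ is radial
and homogeneous of degree $-N-1$, there is a constant $a=a(N)>0$ such that
\[
\int\min\{K(z),K(z+h)\}\,dz=\frac{2a}{|h|}.
\]

\begin{prop}[Doubling inequality]\label{doubling}
Let $u\in C^2(\R^N)$ be bounded and let $h\neq0$. If $\delta_hu$ attains its
maximum over $\R^N$ at $x$, then
\[
|h|\,\Lambda\delta_hu(x)\geq a\Big(2\delta_hu(x)-\sup_{\R^N}\delta_{2h}u\Big).
\]
\end{prop}

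\begin{proof}
Let $G$ be the expression in parentheses, and put
$g(z)=\delta_hu(x)-\delta_hu(x+z)\geq0$. Two consecutive differences telescope:
\[
g(z)+g(z+h)=2\delta_hu(x)-\delta_{2h}u(x+z)\geq G.
\]
Therefore
\begin{align*}
2\Lambda\delta_hu(x)&=\int g(z)K(z)\,dz+\int g(z+h)K(z+h)\,dz\\
&\geq G\int\min\{K(z),K(z+h)\}\,dz=\frac{2aG}{|h|}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}
From now on
\[
\omega(\xi)=\kappa\log(1+\xi),\qquad\kappa=\frac{a}{4\sqrt N}.
\]
Given Theorem \ref{approx}, we need a continuity estimate that is uniform in
$\epsilon$. It comes from the following two lemmas.

\begin{lem}\label{log}
For all $\xi\geq0$ we have
$\displaystyle 2\omega(\xi)-\omega(2\xi)\geq\frac{\xi}{2(1+\xi)}\,\omega(\xi)$.
\end{lem}

\begin{lem}[Modulus Lemma]\label{modulus}
Let $\theta$ be a regular solution of \eqref{viscous} on $[0,\infty)$ with
$|\theta|\leq M$, and let $A=\kappa^{-1}e^{2M/\kappa}$. Then
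\[
\delta_h\theta(t,x)\leq\omega(A|h|/t)
\qquad\text{for all }t>0\text{ and }x,h\in\R^N.
\]
In particular, $\|\nabla\theta(t)\|_\infty\leq e^{2M/\kappa}/t$.
\end{lem}

\begin{rem}
The two constants have separate roles. The smallness of $\kappa$ makes half of
the dissipation absorb the nonlinearity, whatever the size of $\theta$. The
largeness of $A$ makes the other half absorb the time derivative of the modulus.
Since the modulus is infinite at $t=0$, the estimate involves no norm of the
initial datum other than $M$.
\end{rem}

We first deduce the theorem and then prove the lemmas.

\subsection{H\"older continuity and passage to the limit}
Apply the Modulus Lemma to $\theta^\epsilon(t/2+\cdot)$, with $M$ given by
\eqref{sup} at time $t/2$. This shows that $\theta^\epsilon$ satisfies
\eqref{gradient}. Thus, for $\tau>0$, both $\theta^\epsilon$ and
$\nabla\theta^\epsilon$ are bounded on $[\tau,\infty)\times\R^N$ independently of
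$\epsilon$.

Let $\rho_r=r^{-N}\rho(\cdot/r)$, $0<r\leq1$, be a standard compactly supported
mollifier. Since $\Lambda\rho$ is bounded and $O(|x|^{-N-1})$, we have
$\|\Lambda\rho_r\|_1+\|\nabla\rho_r\|_1=C/r$. The bounds above and
\eqref{viscous} give, for $t\geq\tau$,
\[
|\theta^\epsilon-\rho_r*\theta^\epsilon|\leq Cr,\qquad
|\partial_t(\rho_r*\theta^\epsilon)|\leq C/r,
\]
with $C$ independent of $\epsilon$. Taking $r=|t-s|^{1/2}$ if $|t-s|\leq1$, and
using boundedness otherwise, we obtain
\begin{equation}\label{holder}
|\theta^\epsilon(t,x)-\theta^\epsilon(s,y)|\leq C\big(|x-y|+|t-s|^{1/2}\big),
\qquad s,t\geq\tau.
\end{equation}

By the Arzel\`a--Ascoli theorem, $\theta^\epsilon\to\theta$ locally uniformly on
$(0,\infty)\times\R^N$ along a sequence $\epsilon\to0$. The limit satisfies
\eqref{sup}, \eqref{gradient} and \eqref{holder}, which give the last two
assertions of the theorem. Since
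$\|f\|_{\dot H^{1/2}}^2=\frac12\iint|\delta_zf(x)|^2K(z)\,dz\,dx$, Fatou's lemma
shows that $\theta$ also satisfies \eqref{energy}. So it lies in the required
space.

The function $\theta^\epsilon$ satisfies \eqref{weak} with datum
$e^{\epsilon\Delta}\theta_0$ and with the extra integrand
$\epsilon\,\theta^\epsilon\Delta\varphi$. For each $t>0$ the space integrals
converge, because $\theta^\epsilon(t)\to\theta(t)$ locally uniformly and, by
\eqref{energy}, weakly in $L^2$. They are uniformly bounded, again by
\eqref{energy}. Dominated convergence in $t$ gives \eqref{weak} for $\theta$.

Finally, let $\psi\in C_c^\infty(\R^N)$. Testing \eqref{viscous} with $\psi$ and
using \eqref{energy}, we find
$|\int(\theta^\epsilon(t)-\theta^\epsilon(0))\psi\,dx|\leq C_\psi t$, with
$C_\psi$ independent of $\epsilon$. Hence
$|\int(\theta(t)-\theta_0)\psi\,dx|\leq C_\psi t$. Together with
$\|\theta(t)\|_2\leq\|\theta_0\|_2$, this shows that $\theta(t)\to\theta_0$ as
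$t\to0$, first weakly and then strongly in $L^2$. Theorem \ref{main} follows.
\qed

\subsection{Proof of the Modulus Lemma}
Suppose that for some $T>0$ the function
\[
\Phi(t,x,h)=\delta_h\theta(t,x)-\omega(A|h|/t)
\]
has supremum $\sigma>0$ on $(0,T]\times\R^N\times\R^N$.

\medskip\noindent\textbf{Step One: The supremum is attained.}
Consider the set where $\Phi\geq\sigma/2$. There $\omega(A|h|/t)\leq2M$, so
$|h|\leq Ct\leq CT$. There we also have $\delta_h\theta\geq\sigma/2$. Since
$\theta$ is regular, this keeps $x$ bounded and keeps $|h|$, and with it $t$,
away from zero. The set is therefore compact, and $\Phi=\sigma$ at some point
$(t,x,h)$ with $h\neq0$. At this point put
\[
\xi=\frac{A|h|}{t},\qquad
d=\delta_h\theta(t,x)=\omega(\xi)+\sigma,\qquad
q=\xi\omega'(\xi)=\frac{\kappa\xi}{1+\xi}>0.
\]

\noindent\textbf{Step Two: A lower bound for the dissipation.}
The function $\delta_h\theta(t,\cdot)$ is maximal at $x$, and
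$\Phi(t,\cdot,2h)\leq\sigma$ means that
$\delta_{2h}\theta(t,\cdot)\leq\omega(2\xi)+\sigma$. By Proposition
\ref{doubling}, Lemma \ref{log} and the choice of $\kappa$,
\begin{equation}\label{lower}
|h|\,\Lambda\delta_h\theta(t,x)\geq a\big(2\omega(\xi)-\omega(2\xi)+\sigma\big)
\geq\frac{a\,\xi}{2(1+\xi)}\,d=2\sqrt N\,q\,d.
\end{equation}

\noindent\textbf{Step Three: An upper bound from the equation.}
At the maximum $\nabla_x\Phi=\nabla_h\Phi=0$, $\partial_t\Phi\geq0$ and
$\Delta_x\Phi\leq0$. That is,
\[
\nabla\theta(t,x)=\nabla\theta(t,x+h)=\frac{q\,h}{|h|^2},\qquad
\partial_t\delta_h\theta\geq-\frac qt,\qquad\Delta\delta_h\theta\leq0.
\]
Since the two gradients agree, $\delta_h(\theta D\theta)=d\,D\theta$ at $(t,x)$,
and $|D\theta|\leq\sqrt N\,q/|h|$ there. Applying $\delta_h$ to \eqref{viscous},
we get
\begin{equation}\label{upper}
|h|\,\Lambda\delta_h\theta(t,x)\leq\frac{q|h|}{t}+\sqrt N\,q\,d
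=q\Big(\frac\xi A+\sqrt N\,d\Big).
\end{equation}

\noindent\textbf{Step Four: Conclusion.}
By \eqref{lower} and \eqref{upper}, $\sqrt N\,d\leq\xi/A$. On the other hand,
$\omega(\xi)<d\leq2M$ gives $1+\xi<e^{2M/\kappa}=\kappa A$, and so
\[
d>\omega(\xi)\geq\frac{\kappa\xi}{1+\xi}>\frac\xi A.
\]
This contradiction shows that $\Phi\leq0$. Letting $h\to0$ gives
$|\nabla\theta|\leq\kappa A/t=e^{2M/\kappa}/t$.
\qed

\subsection{Proof of Lemma \ref{log}}
Let $s=\xi/(1+2\xi)\in[0,1)$. Since $\omega$ is concave and $\omega(0)=0$,
\[
2\omega(\xi)-\omega(2\xi)=\kappa\log\frac{(1+\xi)^2}{1+2\xi}
=\omega(s\xi)\geq s\,\omega(\xi).
\]
It remains to note that $s\geq\xi/(2+2\xi)$.
\qed

\section{Higher regularity: Proof of Corollary \ref{smooth}}\label{sec:higher}
We claim that, for all $k\geq0$ and $\tau>0$, the space derivatives of
$\theta^\epsilon$ of order $k$ are bounded on $[\tau,\infty)\times\R^N$ uniformly
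in $\epsilon$. For $k\leq1$ this was proved above. Let $k\geq2$ and assume the
claim for all lower orders.

Fix $t_0\geq\tau$ and put $v(t)=\theta^\epsilon(t_0+t)$. Let $\cL$ be the
operator \eqref{viscous} with coefficient $v$. The constants below do not depend
on $\epsilon$ or $t_0$. Choose $f=\pm\partial^\gamma v$ with $|\gamma|=k$, and
$(t,x)\in[0,\tau]\times\R^N$, so that $tf(t,x)$ is as large as possible. We may
assume that this maximum is positive. Then every space derivative of $v$ of order
$k$ is bounded in absolute value by $f$ at $(t,x)$. By the Leibniz rule,
\[
\cL\,\partial^\gamma v=-\sum_{0\neq\beta\leq\gamma}\binom\gamma\beta\,
\partial^\beta v\;D\partial^{\gamma-\beta}v.
\]
In each product the two orders lie between $1$ and $k$ and add up to $k+1<2k$, so
at most one factor has order $k$. Hence $\cL f\leq C(1+f)$ at $(t,x)$. Moving one
derivative onto $P_r$ and using $\|\nabla P_r\|_1=C_N/r$, we also have
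$|P_r*f|\leq C/r$. Lemma \ref{onepoint} with $p=1$ and $r=t/(2+2C\tau)$ now
gives, at $(t,x)$,
\[
f\leq\frac Cr+Cr+r\Big(C+\frac1t\Big)f\leq\frac Cr+Cr+\frac f2.
\]
Thus $tf(t,x)\leq2C(t/r+tr)\leq C'$. By maximality,
$\tau\|\partial^\gamma\theta^\epsilon(t_0+\tau)\|_\infty\leq C'$ whenever
$|\gamma|=k$. Since $t_0\geq\tau$ and $\tau>0$ were arbitrary, the claim follows.

We have $\|\Lambda g\|_\infty\leq C_N(\|g\|_\infty+\|\nabla^2g\|_\infty)$.
Differentiating \eqref{viscous} repeatedly therefore shows that all space-time
derivatives of $\theta^\epsilon$ are bounded on $[\tau,\infty)\times\R^N$,
uniformly in $\epsilon$. By the Arzel\`a--Ascoli theorem, the limit $\theta$ is
smooth on $(0,\infty)\times\R^N$.
\qed

\begin{thebibliography}{99}

\bibitem{CaV} L. Caffarelli and A. Vasseur,
\emph{Drift diffusion equations with fractional diffusion and the
quasi-geostrophic equation}, Ann. of Math. 171 (2010), 1903--1930.

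\bibitem{Ca} M. Caselli,
\emph{Global regularity of critical SQG via a pointwise Leibniz commutator
formula}, arXiv:2608.24375.

\bibitem{CC} C. H. Chan and M. Czubak,
\emph{Regularity of solutions for the critical $N$-dimensional Burgers'
equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 471--501.

\bibitem{CCV} P. Constantin, M. Coti Zelati and V. Vicol,
\emph{Uniformly attracting limit sets for the critically dissipative SQG
equation}, arXiv:1506.06375.

\bibitem{CTV} P. Constantin, A. Tarfulea and V. Vicol,
\emph{Long time dynamics of forced critical SQG},
Comm. Math. Phys. 335 (2015), 93--141.

\bibitem{CV} P. Constantin and V. Vicol,
\emph{Nonlinear maximum principles for dissipative linear nonlocal operators and
applications}, Geom. Funct. Anal. 22 (2012), 1289--1321.

\bibitem{CoCo} A. C\'ordoba and D. C\'ordoba,
\emph{A maximum principle applied to quasi-geostrophic equations},
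Comm. Math. Phys. 249 (2004), 511--528.

\bibitem{IL} H. Ishii and P.-L. Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial
differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{K} A. Kiselev,
\emph{Regularity and blow up for active scalars}, arXiv:1009.0540.

\bibitem{KNS} A. Kiselev, F. Nazarov and R. Shterenberg,
\emph{Blow up and regularity for fractal Burgers equation},
Dyn. Partial Differ. Equ. 5 (2008), 211--240.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg,
\emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic
equation}, Invent. Math. 167 (2007), 445--453.

\bibitem{LiW} M. Liang and J. Wang,
\emph{Spatial regularity of semigroups generated by L\'evy type operators},
arXiv:1804.03781.

\bibitem{LW} D. Luo and J. Wang,
\emph{Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy
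noises}, arXiv:1604.07206.

\bibitem{MB} A. Majda and A. Bertozzi,
\emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{S} L. Silvestre,
\emph{On the differentiability of the solution to the Hamilton--Jacobi equation
with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.

\end{thebibliography}
\end{document}
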